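# A short proof of Viselter's Morita equivalence theorem for subproduct systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viselter proved that strongly Morita equivalent subproduct systems have Morita equivalent tensor, Toeplitz and Cuntz–Pimsner algebras. We derive all three statements from one commutation relation between spaces of operators on the two Fock modules. The argument needs no linking system, no formula for the adjoint of a shift, and no universal property. It does not assume faithfulness. Viselter's description of the algebras as corners follows as a corollary.

## 1. The theorem

We use the definitions of [V], whose statements we cite by their arXiv numbers.

A *subproduct system* over a C\*-algebra $A$ is a family $X=(X(n))_{n\ge0}$ of essential C\*-correspondences over $A$ such that $X(0)=A$ and each $X(n+m)$ is an orthogonally complemented subcorrespondence of $X(n)\otimes X(m)$. Let $p_n^X$ be the projection of $X(1)^{\otimes n}$ onto $X(n)$. Let $Q_n^X$ be the projection of the Fock module $\mathcal F_X=\bigoplus_m X(m)$ onto $X(n)$. The *shifts* are the adjointable operators on $\mathcal F_X$ given by
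$$
S_n^X(\zeta)\xi=p^X_{n+m}(\zeta\otimes\xi),\qquad \zeta\in X(n),\ \xi\in X(m),\ n,m\ge 0 .
$$
The *tensor algebra* $\mathcal T_+(X)$ is the closed algebra they generate, and the *Toeplitz algebra* $\mathcal T(X)$ is the C\*-algebra they generate. The *Cuntz–Pimsner algebra* is $\mathcal O(X)=\mathcal T(X)/\mathcal I_X$, where
$$
\mathcal I_X=\{S\in\mathcal T(X):\ \|SQ_n^X\|\to0\}.
$$
This set is clearly a closed left ideal. As in [V], it is also a right ideal: a word $T$ in the shifts and their adjoints changes degrees by a fixed $k\in\mathbb Z$, so $\|STQ_n^X\|\le\|SQ^X_{n+k}\|\,\|T\|$ for large $n$.

Let $Y$ be a subproduct system over $B$, let $M$ be an $A$–$B$ imprimitivity bimodule, and let $W_1:M\otimes_BY(1)\to X(1)\otimes_AM$ be an isomorphism of correspondences. Iterating $W_1$ gives isomorphisms $W_n:M\otimes Y(1)^{\otimes n}\to X(1)^{\otimes n}\otimes M$, with $W_0$ the canonical one, such that
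$$
W_{n+m}=(1\otimes W_m)(W_n\otimes1).\tag{1}
$$
The systems $X$ and $Y$ are *strongly Morita equivalent* if $M$ and $W_1$ can be chosen so that, for all $n$,
$$
W_n(1\otimes p_n^Y)=(p_n^X\otimes1)W_n .\tag{2}
$$

**Theorem** (Viselter [V, Theorems 5.9, 5.11, 5.15]). *Let $X$ and $Y$ be strongly Morita equivalent subproduct systems.*

**(a)** *$\mathcal T_+(X)$ and $\mathcal T_+(Y)$ are strongly Morita equivalent in the sense of Blecher, Muhly and Paulsen.*

**(b)** *There is a $\mathcal T(X)$–$\mathcal T(Y)$ imprimitivity bimodule $P$.*

**(c)** *The Rieffel correspondence of $P$ sends $\mathcal I_Y$ to $\mathcal I_X$. In particular, $\mathcal O(X)$ and $\mathcal O(Y)$ are strongly Morita equivalent.*

**(d)** *Let $Z$ be the linking subproduct system, with diagonal projections $\mathbf p,\mathbf q$ (see §4). Then*
$$
\mathbf p\mathcal T_+(Z)\mathbf p\cong\mathcal T_+(Y),\qquad \mathbf q\mathcal T_+(Z)\mathbf q\cong\mathcal T_+(X)
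$$
*completely isometrically. The same holds for the Toeplitz algebras, and $P=\mathbf q\mathcal T(Z)\mathbf p$.*

Viselter assumes that the left actions on all fibres are faithful. We do not.

## 2. Earlier proofs and what is new

For product systems $X(n)=E^{\otimes n}$ with $E$ faithful, the theorem is due to Muhly and Solel [MS]. Viselter's proof adapts theirs, and it is the only proof I know for general subproduct systems. It first constructs $Z$, using several results of [MS]. It then computes the shifts of $Z$ and their adjoints entry by entry. Three technical lemmas [V, Lemmas 5.12–5.14] and an induction put every word into a normal form, from which the corners of $\mathcal T(Z)$ are read off.

There are later proofs for a single correspondence. Eleftherakis, Kakariadis and Katsoulis [EKK] remove faithfulness. They implement the equivalence by a ternary ring of operators (TRO) acting between a Toeplitz representation and an induced one, and identify the resulting algebras by the gauge-invariant uniqueness theorem. Functorial treatments appear in [MeS] and [Er]. These arguments rest on the relation $S_1(\zeta)^*S_1(\zeta')=S_0(\langle\zeta,\zeta'\rangle)$ and the associated universal properties. For subproduct systems that relation fails in general, as does the gauge-invariant characterization of the Cuntz–Pimsner ideal [V, Example 2.3].

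**What is new** is the proof. We realize $M$ as a space $V$ of operators from $\mathcal F_Y$ to $\mathcal F_X\otimes M$ and show that
$$
\overline{\operatorname{span}}\ \big(S_n^X(X(n))\otimes 1\big)\,V=\overline{\operatorname{span}}\ V\,S_n^Y(Y(n)),
$$
because both sides are the closed range of a single linear map. The relation for adjoints follows formally in one line. These two steps replace the construction of $Z$, the three technical lemmas and the normal form. Since we work in the Fock representations that define the algebras, we also need none of the Toeplitz relations, gauge actions or uniqueness theorems used in [EKK].

The idea of implementing Morita equivalence by a TRO is due to Eleftherakis [E], and creation operators are used for this purpose in [EKK]. Step 4 below is a short form of a known argument ([BMP, proof of Theorem 6.1], [E, §2]).

Beyond basic facts on Hilbert modules and operator spaces, we quote only one result, which [V] also uses.

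**Rieffel correspondence** [RW, Theorem 3.22, Propositions 3.24 and 3.25]. *Let $P$ be a $\mathcal C$–$\mathcal D$ imprimitivity bimodule. Then $J\mapsto I=\overline{\operatorname{span}}\,{}_{\mathcal C}\langle PJ,P\rangle$ is a bijection from the closed ideals of $\mathcal D$ onto those of $\mathcal C$, and $P/PJ$ is a $\mathcal C/I$–$\mathcal D/J$ imprimitivity bimodule.*

## 3. Proof of (a), (b) and (c)

**Convention.** A product of *spaces* of operators denotes the closed linear span of the products of their elements. This operation is associative.

Put $H=\mathcal F_X\otimes_AM$. By (2), the restrictions of the $W_n$ sum to a unitary
$$
W:M\otimes_B\mathcal F_Y\to H
$$
that intertwines the left actions of $A$.

The \*-homomorphism $T\mapsto T\otimes1$ from $\mathcal L(\mathcal F_X)$ to $\mathcal L(H)$ is injective. Indeed, if $T\otimes1=0$, then $\langle x,\langle T\xi,T\xi\rangle x\rangle_B=0$ for all $x$ and $\xi$, and $A$ acts faithfully on $M$. We therefore regard operators on $\mathcal F_X$ as operators on $H$. All the algebras and bimodules below then lie in the C\*-algebra $\mathcal L(\mathcal F_Y\oplus H)$.

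Let $\mathcal X_n$ and $\mathcal Y_n$ be the closures of $S_n^X(X(n))$ and $S_n^Y(Y(n))$. The fibres are essential and $S_0(a)S_n(\zeta)S_0(a')=S_n(a\zeta a')$, so an approximate unit of $\mathcal X_0$ is one for $\mathcal T(X)$. Hence
$$
\mathcal X_0\,\mathcal S=\mathcal S=\mathcal S\,\mathcal X_0\qquad\text{for }\ \mathcal S=\mathcal X_n,\ \mathcal X_n^*,\ \mathcal T_+(X),\ \mathcal T(X),\ \mathcal I_X, \tag{3}
$$
and likewise for $Y$.

For $x\in M$ define
$$
v_x:\mathcal F_Y\to H,\qquad v_x\nu=W(x\otimes\nu),
$$
and let $V$ be the closure of $\{v_x:x\in M\}$.

**Lemma.** *The following hold for all $n\ge0$.*

1. *$V^*V=\mathcal Y_0$, $\ VV^*=\mathcal X_0$, and $\mathcal X_0V=V=V\mathcal Y_0$.*
2. *$Q_n^Xv=vQ_n^Y$ for every $v\in V$.*
3. *$\mathcal X_nV=V\mathcal Y_n$.*

*Proof.* The operator $v_x$ is adjointable, with $v_x^*W(y\otimes\nu)=\langle x,y\rangle_B\,\nu$. Using $x\langle y,z\rangle_B={}_A\langle x,y\rangle z$, we obtain
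$$
v_x^*v_y=S_0^Y(\langle x,y\rangle_B),\qquad v_xv_y^*=S_0^X({}_A\langle x,y\rangle).
$$
Also $S_0^X(a)v_x=v_{ax}$ and $v_xS_0^Y(b)=v_{xb}$. Since $M$ is full and essential on both sides, part 1 follows. Part 2 holds because $W$ preserves degrees.

For part 3, let $\mu:X(n)\otimes\mathcal F_X\to\mathcal F_X$ be the contraction that equals $p^X_{n+m}$ on $X(n)\otimes X(m)$. For $\omega\in X(n)\otimes M$ define $C(\omega):\mathcal F_Y\to H$ by
$$
C(\omega)\nu=(\mu\otimes1_M)(1_{X(n)}\otimes W)(\omega\otimes\nu).
$$
The map $C$ is linear and $\|C(\omega)\|\le\|\omega\|$. By definition,
$$
C(\zeta\otimes x)=S_n^X(\zeta)\,v_x\qquad(\zeta\in X(n),\ x\in M).
$$
For $\eta\in Y(n)$ and $\nu\in Y(m)$, equations (1) and (2) give
$$
\begin{aligned}
C\big(W_n(x\otimes\eta)\big)\nu
&=(p^X_{n+m}\otimes1)\,W_{n+m}(x\otimes\eta\otimes\nu)\\
&=W_{n+m}\big(x\otimes p^Y_{n+m}(\eta\otimes\nu)\big)
=v_x\,S_n^Y(\eta)\,\nu .
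\end{aligned}
$$
The vectors $\zeta\otimes x$ span a dense subspace of $X(n)\otimes M$, and so do the vectors $W_n(x\otimes\eta)$. Thus $\mathcal X_nV$ and $V\mathcal Y_n$ both equal the closure of the range of $C$. ∎

### Step 1. Moving $V$ through words

Taking adjoints in part 3 of the Lemma gives $V^*\mathcal X_n^*=\mathcal Y_n^*V^*$. By part 1 and (3),
$$
\mathcal X_n^*V=VV^*\mathcal X_n^*V=V\mathcal Y_n^*V^*V=V\mathcal Y_n^* .
$$
So $V$ moves from right to left through any product of the spaces $\mathcal X_n$ and $\mathcal X_n^*$, turning each $\mathcal X$ into $\mathcal Y$.

Let $(\mathcal A,\mathcal B)$ be either $(\mathcal T_+(X),\mathcal T_+(Y))$ or $(\mathcal T(X),\mathcal T(Y))$. Taking the closed span over the relevant words gives $\mathcal AV=V\mathcal B$. Multiplying by $V^*$ on either side gives
$$
\mathcal A=V\mathcal BV^*,\qquad \mathcal B=V^*\mathcal AV.\tag{4}
$$
In particular $V^*\mathcal A=\mathcal BV^*$. Define
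$$
P=\mathcal AV=V\mathcal B,\qquad R=V^*\mathcal A=\mathcal BV^* .
$$
Then $P$ is an essential $\mathcal A$–$\mathcal B$ bimodule, $R$ is an essential $\mathcal B$–$\mathcal A$ bimodule, and
$$
PR=\mathcal AVV^*\mathcal A=\mathcal A,\qquad RP=\mathcal BV^*V\mathcal B=\mathcal B.\tag{5}
$$

### Step 2. Toeplitz algebras

For the Toeplitz pair, $R=P^*$. By (5), $P$ is an imprimitivity bimodule with inner products ${}_{\mathcal A}\langle s,t\rangle=st^*$ and $\langle s,t\rangle_{\mathcal B}=s^*t$. This proves (b).

### Step 3. Cuntz–Pimsner algebras

Let $S\in\mathcal I_Y$ and $v,w\in V$. Then $vSw^*\in\mathcal T(X)$ by (4), and part 2 of the Lemma gives
$$
\|vSw^*Q_n^X\|=\|vSQ_n^Yw^*\|\to0 .
$$
Thus $V\mathcal I_YV^*\subseteq\mathcal I_X$. In the same way $V^*\mathcal I_XV\subseteq\mathcal I_Y$, so
$$
\mathcal I_X=VV^*\mathcal I_XVV^*\subseteq V\mathcal I_YV^* .
$$
Therefore $P\mathcal I_YP^*=V\mathcal I_YV^*=\mathcal I_X$, and the Rieffel correspondence gives (c).

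### Step 4. Tensor algebras

Now let $(\mathcal A,\mathcal B)$ be the pair of tensor algebras. Both have contractive approximate units. By [BMP, Definitions 3.1 and 3.6], strong Morita equivalence requires two operator bimodules with completely bounded, balanced, associative pairings that induce complete quotient maps from the Haagerup tensor products onto $\mathcal A$ and $\mathcal B$.

We use $P$ and $R$, with all actions and pairings given by multiplication of operators. The only thing to check is that the completely contractive multiplication maps
$$
P\otimes_hR\to\mathcal A,\qquad R\otimes_hP\to\mathcal B
$$
are complete quotient maps.

Given a finite row $w$ with entries in $V$ and $\varepsilon>0$, put $h=ww^*\in\mathcal X_0$ and $r=(h+\varepsilon)^{-1/2}w$. Then $r$ has entries in $V$, and
$$
rr^*=h(h+\varepsilon)^{-1}\le1,\qquad \|w-rr^*w\|^2=\|\varepsilon^2h(h+\varepsilon)^{-2}\|\le\varepsilon .
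$$
So there is a net of contractive rows $r_\lambda$ over $V$ with $r_\lambda r_\lambda^*v\to v$ for all $v\in V$. By (4), $r_\lambda r_\lambda^*a\to a$ for all $a\in\mathcal A$.

Let $a\in M_d(\mathcal A)$ and put $\rho_\lambda=\operatorname{diag}(r_\lambda,\dots,r_\lambda)$, with $d$ blocks. The entries of $\rho_\lambda$ lie in $V\subseteq P$, and those of $\rho_\lambda^*a$ lie in $R$. Write $\alpha\odot\beta=[\sum_k\alpha_{ik}\otimes\beta_{kj}]_{i,j}$. By the definition of the Haagerup norm,
$$
\rho_\lambda\odot\rho_\lambda^*a\in M_d(P\otimes_hR)
$$
has norm at most $\|a\|$. Its image under multiplication is $\rho_\lambda\rho_\lambda^*a$, which tends to $a$.

Multiplication therefore maps the open unit ball of $M_d(P\otimes_hR)$ onto a dense subset of the open unit ball of $M_d(\mathcal A)$. By successive approximation, as in the open mapping theorem, it maps onto that ball. So $P\otimes_hR\to\mathcal A$ is a complete quotient map. Replacing $(\mathcal A,\mathcal B,V)$ by $(\mathcal B,\mathcal A,V^*)$ treats the other map. This proves (a). ∎

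## 4. Proof of (d)

The Morita equivalences are now proved. This section identifies our algebras and bimodules with the corners appearing in [V].

Let $L=\left(\begin{smallmatrix}B&\widetilde M\\ M&A\end{smallmatrix}\right)$ be the linking algebra of $M$, where a tilde denotes the dual bimodule. Let $\mathbf p$ and $\mathbf q$ be the upper and lower diagonal projections in its multiplier algebra. The first column $N=L\mathbf p=B\oplus M$ is an $L$–$B$ imprimitivity bimodule. We write the linking system as a conjugate of $Y$, in the manner of [Sk]:
$$
Z(n)=N\otimes_BY(n)\otimes_B\widetilde N .
$$
Since $N\otimes_B\widetilde N\cong L$ and $\widetilde N\otimes_LN\cong B$, this is a subproduct system over $L$, with projections $1\otimes p_n^Y\otimes1$.

In [V] the linking system is written entry by entry, with upper left corner $Y$. That corner determines it. Indeed, let $Z'$ be any subproduct system over $L$ with $\mathbf pZ'\mathbf p=Y$, and consider the $L$-bimodule maps
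$$
Z(n)\to Z'(n),\qquad \xi\otimes\eta\otimes\widetilde\theta\mapsto\xi\,\eta\,\theta^* .
$$
They preserve inner products and products, because $\langle\theta,\xi\rangle_B=\theta^*\xi$. They are onto because $L\mathbf pL$ spans a dense subspace of $L$ and $Z'(n)$ is essential.

As in [V], we let $\mathcal T(Z)$ act on the first column of its Fock module,
$$
\mathcal F_Z\,\mathbf p\ \cong\ \mathcal F_Z\otimes_LN\ \cong\ N\otimes_B\mathcal F_Y\ \cong\ \mathcal F_Y\oplus H,
$$
where the last identification is $1\oplus W$. This action is $T\mapsto T\otimes1_N$, so it is faithful by the argument at the start of §3. The left actions of $\mathbf p$ and $\mathbf q$ are the projections onto $\mathcal F_Y$ and $H$.

For $\xi=(b,x)\in N$, the map $u_\xi:\nu\mapsto\xi\otimes\nu$ is the column $\left(\begin{smallmatrix}S_0^Y(b)\\ v_x\end{smallmatrix}\right)$. The shift $S_n^Z(\xi\otimes\eta\otimes\widetilde\theta)$ sends $\xi'\otimes\nu$ to $\xi\otimes S_n^Y(\eta)\langle\theta,\xi'\rangle_B\,\nu$. In other words,
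$$
S_n^Z(\xi\otimes\eta\otimes\widetilde\theta)=u_\xi\,S_n^Y(\eta)\,u_\theta^* .
$$
Put $U=\left(\begin{smallmatrix}\mathcal Y_0\\ V\end{smallmatrix}\right)$. The shifts of $Z$ of degree $n$ have closed span $U\mathcal Y_nU^*$, and $U^*U=\mathcal Y_0$. In any product of these spaces and their adjoints, the inner factors $U^*U$ are absorbed by (3). Hence the tensor algebra, respectively the Toeplitz algebra, of $Z$ is
$$
U\mathcal BU^*=\begin{pmatrix}\mathcal B&\mathcal BV^*\\ V\mathcal B&V\mathcal BV^*\end{pmatrix}=\begin{pmatrix}\mathcal B&R\\ P&\mathcal A\end{pmatrix},
$$
where $(\mathcal A,\mathcal B)$ is the corresponding pair from Step 1. Reading off the corners proves (d). ∎

**Remark.** The proof gives more than (a). Since $VV^*V=V$, equation (4) says that $\mathcal T_+(X)$ and $\mathcal T_+(Y)$ are *strongly $\Delta$-equivalent* in the sense of [E]. For general operator algebras this is strictly stronger than the equivalence of [BMP], as shown in [E]. For a single correspondence this strengthening was obtained in [EKK].
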